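# Twisted doubles of the infinite order cork, by the belt trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbulut proved that the twisted doubles $-W\cup_{f^n}W$ of the infinite order loose cork are diffeomorphic to $S^4$. We give a short direct proof. The cork is built from the figure-eight knot. Because $\pi_1SO(3)=\mathbb Z/2$, a 4-move on this knot does not change the twisted double, and two 4-moves unknot it. The same proof shows that the twisted doubles of all of Gompf's corks $C(r,s;m)$ are standard, which answers a question of Gompf.

## 1. Introduction

We work in the smooth category and round corners without comment.

### The manifolds

Let $K\subset S^3$ be a knot with exterior $P$. Identify $\partial P$ with $\mathbb R^2/\mathbb Z^2$ so that a coordinate circle $\mu$ is a meridian. Let $I=[0,1]$ have coordinate $t$. For $m\in\mathbb Z$ put
$$W(K,m)=(I\times P)\cup h .$$
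Here $h$ is a 2-handle attached inside $(\frac12,1)\times\partial P$ along $\{\frac34\}\times\mu$. Its framing is $m$ relative to the vector field $\partial_t$, which gives the usual 0-framing of a meridian.

Fix a smooth function $b:[0,\frac12]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $\frac12$. For $a\in H_1(\partial P)=\mathbb Z^2$, the *torus twist* $f_a$ of $\partial W(K,m)$ is given by
$$f_a(t,x)=(t,\;x+b(t)a)\quad\text{on }[0,\tfrac12]\times\partial P,$$
and is the identity elsewhere. Its isotopy class depends only on $a$, and $f_a^{\,n}=f_{na}$. The *twisted double* is
$$X(K,m,a)=-W(K,m)\cup_{f_a}W(K,m).$$

Let $\kappa(r,s)$ be the double twist knot whose two twist regions have $r$ and $s$ full twists. Gompf's infinite order corks [G1] are $C(r,s;m)=W(\kappa(r,-s),m)$ for $r,s>0$ and $m\neq0$, with the torus twist along the longitude.

Akbulut's loose cork $(W,f)$ of [A1, A2] is $C(1,1;-1)$, which comes from the figure-eight knot $\kappa(1,-1)$. His $\delta$-move $f$ is the torus twist. The translation between the two descriptions is given in [G2, §3 and §5], and [NS] uses the same model. This translation concerns only the definition of $(W,f)$. We treat all $m$ and $a$, so sign conventions play no role.

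### Previous results

Gompf asked whether the twisted doubles of the corks $C(r,s;m)$ are always $S^4$ [G1, Question 2.2]. Tange [T2] proved this for even $m$, and described the remaining cases as Gluck twists and as torus surgeries on $S^4$. Akbulut [A2] settled the case of $(W,f)$ by a handle calculation with about 25 figures.

The simplest earlier proof that I know is due to Naylor and Schwartz [NS]. It applies to all knots of unknotting number one, and so answers Gompf's question in part. It has five steps.

1. The twisted double is a Gluck twist on a roll-spun 2-knot.
2. That 2-knot can be unknotted by one finger move and one Whitney move.
3. By a theorem of Joseph, Klug, Ruppik and Schwartz [JKRS], some stabilization of it is therefore an unknotted torus.
4. By a theorem of Iwase [I], the Gluck twist is a multiplicity one surgery on this torus.
5. By a theorem of Montesinos [M], such a surgery gives $S^4$.

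### What is new

A *4-move* inserts two full twists, of either sign, into two adjacent strands of a knot. The strands may be oriented in any way.

**Theorem 1.** *If $K'$ is obtained from $K$ by a 4-move, then for all $m$ and $a$ there is a class $a'$ with $X(K,m,a)\cong X(K',m,a')$.*

**Theorem 2.** *If $K$ can be unknotted by 4-moves, then $X(K,m,a)\cong S^4$ for all $m$ and $a$. This holds for every double twist knot. In particular, Akbulut's homotopy spheres $\Sigma_n=-W\cup_{f^n}W$ are diffeomorphic to $S^4$ for all $n\in\mathbb Z$, and Gompf's question has a positive answer for all $r,s,m$.*

The proof, in §2, uses none of the five steps above and no handle diagrams. Beyond tubular neighborhoods and isotopy extension, it needs only $\pi_1SO(3)=\mathbb Z/2$ and the cancellation of one 1-handle. It does not use the theorems of Cerf or Laudenbach–Poénaru.

The ingredients have precedents. The lemma below is a 0-framed counterpart of Gompf's fishtail trick [G0], which uses a $\pm1$-framed disk. It rests on Gluck's observation that the square of his twist is trivial [Gl], and it is related to Iwase's comparison of Gluck twists with torus surgeries [I]. Tange used the fishtail trick to undo knot surgeries in [T1]. In [T2] he looked for a $(-1)$-framed disk in the present manifolds. The new observation is that a 0-framed disk is enough, and that the handle $h$ and its mirror image together supply one.

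## 2. The proof

### Cutting and regluing

Let $Y$ be a compact two-sided hypersurface in the interior of a manifold $M$. Let $\varphi$ be a diffeomorphism of $Y$ that is the identity near $\partial Y$. Write $M[Y,\varphi]$ for the result of slitting $M$ open along $Y$ and regluing by $\varphi$. Only a neighborhood in $Y$ of the support of $\varphi$ matters. If $\varphi$ is isotopic to the identity rel a neighborhood of $\partial Y$, then $M[Y,\varphi]\cong M$: run the isotopy in a collar on one side of $Y$.

Let $D\subset\mathbb C$ be the unit disk and let $A=\{\frac12\le|z|\le1\}$. Choose a smooth radial function $\beta:D\to[0,1]$ equal to $1$ for $|z|\le\frac23$ and to $0$ near $\partial D$. Put
$$\tau_s(z)=e^{4\pi i s\beta(z)}z\qquad(0\le s\le1).$$
This isotopy turns the inner disk around twice. It ends at $\tau=\tau_1$, the square of a Dehn twist of $A$.

**Lemma.** *Let $S^1\times A$ be embedded in the interior of an oriented 4-manifold $X$, and let $t$ be the coordinate on $S^1$. Suppose that $\{0\}\times A$ is a boundary collar of an embedded disk $\Delta\subset\operatorname{int}X$ such that*

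1. *$\Delta\cap(S^1\times A)=\{0\}\times A$, and*
2. *the field $\partial_t$ along $\{0\}\times A$ extends to a nowhere zero normal field on $\Delta$.*

*Then $X[S^1\times A,\ \mathrm{id}\times\tau^{\pm1}]\cong X$.*

*Proof.* Identify $\Delta$ with $D$ and thicken it along the normal field. For small $\varepsilon$, this extends the embedding of $S^1\times A$ to an embedding in $X$ of
$$(S^1\times A)\cup([-\varepsilon,\varepsilon]\times D).$$
This set is the solid torus $S^1\times D$ with an open solid cylinder removed. Enlarge the cylinder slightly to a smooth convex ball $B\subset S^1\times\{|z|<\frac23\}$ that is invariant under rotations of $D$. Then
$$H=(S^1\times D)\setminus\operatorname{int}B$$
is a two-sided hypersurface in $X$ containing the support of $\mathrm{id}\times\tau$. It suffices to show that $\mathrm{id}\times\tau$ is isotopic to the identity of $H$ rel a neighborhood of $\partial H$.

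The isotopy $\psi_s=\mathrm{id}\times\tau_s$ of $H$ is the identity near the boundary torus. On an invariant collar $S^2\times[0,1]$ of the boundary sphere $\partial B=S^2\times\{0\}$, it rotates $S^2$ through the angle $4\pi s$. This loop of rotations is null-homotopic in $SO(3)$. So there is a smooth family $R_{s,u}\in SO(3)$ that equals this rotation for $u$ near $0$, and equals the identity if $u$ is near $1$ or $s\in\{0,1\}$.

Let $\chi_s(x,u)=(R_{s,u}x,u)$ on the collar, and extend $\chi_s$ over $H$ by the identity. Then $\chi_s^{-1}\psi_s$ is an isotopy from the identity to $\mathrm{id}\times\tau$, and it fixes a neighborhood of $\partial H$. ∎

### Proof of Theorem 1

Write $X=X(K,m,a)$. The gluing map $f_a$ is the identity on $\partial I\times P$. Gluing the two copies of $W(K,m)$ along this part of the boundary alone gives
$$Z=(S^1\times P)\cup h\cup\bar h,$$
where $S^1$ is the double of $I$ and $\bar h$ is the mirror image of $h$. The remaining identifications take place on $\partial Z$, so $\operatorname{int}Z$ is an open subset of $X$. The two halves of $Z$ are oppositely oriented. Hence **the framings of $h$ and $\bar h$ relative to $\partial_t$ are $m$ and $-m$.**

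*Step 1: a 4-move is a regluing along $S^1\times A$.* Embed $D$ in $S^3$ across the two strands to be twisted, so that the tubular neighborhood of $K$ meets $D$ in two meridian disks inside $\{|z|<\frac12\}$. Then $A\subset\operatorname{int}P$. The surface $F=D\cap P$ is a pair of pants bounded by $\partial D$ and two meridians $\mu_1,\mu_2$, which we take to be translates of $\mu$.

The isotopy $\tau_s^{\pm1}$ identifies $S^3[D,\tau^{\pm1}]$ with $S^3$, and this identification puts two full twists into the two strands. So, for the appropriate sign, $P'=P[A,\tau^{\pm1}]$ is the exterior of $K'$. It has the same boundary torus and the same meridian as $P$. Let $a'$ be $a$, regarded as a class in $H_1(\partial P')$.

The handles and the torus twist are defined using only $I\times\partial P$, which has not changed. Therefore
$$X(K',m,a')\cong X[S^1\times A,\ \mathrm{id}\times\tau^{\pm1}],$$
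where $S^1\times A\subset S^1\times\operatorname{int}P$. It remains to find a disk $\Delta\subset\operatorname{int}Z$ as in the Lemma.

*Step 2: the disk.* Write the 3-torus $S^1\times\partial P$ as $T^2\times\mu$. The attaching circles of $h$ and $\bar h$ are two distinct circles of the form $\{\text{point}\}\times\mu$. So are $\{0\}\times\mu_1$ and $\{0\}\times\mu_2$. Choose an isotopy of $T^2$ that takes the first pair of points to the second. Its product with $\mathrm{id}_\mu$ preserves the product framing of these circles, which is the framing given by $\partial_t$. Extend this isotopy over $S^1\times P$ with support in a boundary collar that misses $S^1\times A$.

We may therefore assume that $h$ and $\bar h$ are attached along $\{0\}\times\mu_1$ and $\{0\}\times\mu_2$, still with framings $m$ and $-m$. Put
$$\Delta=(\{0\}\times F)\cup\operatorname{core}(h)\cup\operatorname{core}(\bar h).$$
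This is an embedded disk in $\operatorname{int}Z$, and it meets $S^1\times A$ exactly in its boundary collar $\{0\}\times A$.

The field $\partial_t$ is normal to $\Delta$ and nowhere zero on $\{0\}\times F$. Its relative Euler numbers on the two cores are the framings $m$ and $-m$. These are self-intersection numbers, so they do not depend on how the cores are oriented. The obstruction to extending $\partial_t$ from $\{0\}\times A$ to a nowhere zero normal field on $\Delta$ is their sum, which is $0$. The Lemma now gives $X(K',m,a')\cong X$. ∎

### Proof of Theorem 2

By Theorem 1, it is enough to prove the first assertion when $K$ is the unknot. Then $P=S^1\times D^2$ and $\mu=S^1\times\{\text{point}\}$. The handle $h$ cancels the 1-handle of $I\times P=S^1\times B^3$, so $W(K,m)\cong B^4$.

The translations of $\partial P$ extend, by rotating the two factors of $P$, to an action of $\mathbb R^2/\mathbb Z^2$ on the solid torus
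$$V=(\{0\}\times P)\cup([0,\tfrac12]\times\partial P)\subset\partial W(K,m).$$
Regard $b$ as an invariant function on $V$, equal to $1$ on $\{0\}\times P$. The maps $y\mapsto(s\,b(y)\,a)\cdot y$, for $0\le s\le 1$, form an isotopy from the identity to $f_a$ supported in $\operatorname{int}V$. Thus $X(K,m,a)$ is the untwisted double of $B^4$, which is $S^4$.

Now consider $\kappa(r,s)$. A 4-move in a twist region changes $r$ or $s$ by $\pm2$, so we may assume $r,s\in\{0,1\}$. If $rs=0$, the knot is trivial. Otherwise it is the trefoil $\kappa(1,1)$, the closure of a 2-braid $\sigma^{\pm3}$. One more 4-move turns this into the closure of $\sigma^{\mp1}$, which is the unknot.

For Akbulut's cork the sequence of moves is
$$\text{figure-eight }\kappa(1,-1)\ \longrightarrow\ \text{trefoil }\kappa(1,1)\ \longrightarrow\ \text{unknot}.$$
Hence $\Sigma_n\cong S^4$ for every $n$. ∎

## 3. A further consequence

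This section is not needed for the results above.

**Corollary.** *If $K$ can be unknotted by 4-moves, then the Gluck twist on every twist-roll spin of $K$ is diffeomorphic to $S^4$.*

*Proof.* The manifold $W(K,0)$ is $B^4$, and the cocore of $h$ is the standard ribbon disk for $K\#-K$. The maps $f_a$ are the twists along the swallow-follow torus. So, as $a$ varies, the cocores of $h$ and $\bar h$ form the twist-roll spins of $K$ in $X(K,0,a)=S^4$, by the definition in [NS, §1.3]. A tubular neighborhood of this sphere is $h\cup\bar h=D^2\times S^2$.

Changing $m$ from $0$ to $1$ leaves the complement of this neighborhood unchanged. It composes the attaching map with the map that rotates $\{e^{i\theta}\}\times S^2$ through the angle $\theta$. Thus the Gluck twist is $X(K,1,a)$, which is $S^4$ by Theorem 2. ∎

Every knot with at most 12 crossings can be unknotted by 4-moves [DJKS]. Theorem 2 and the Corollary therefore apply to all these knots, whatever their unknotting number.

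Nakanishi conjectured in 1979 that every knot can be unknotted by 4-moves. This remains open (see [As]), and it would imply that all Gluck twists on twist-roll spun knots are standard. I do not claim to recover the theorem of [NS] for every knot of unknotting number one.
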